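\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{CorAone}{Corollary A1}
\newtheorem*{CorBone}{Corollary B1}
\newtheorem*{CorBtwo}{Corollary B2}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ricc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\diver}{\operatorname{div}}

\begin{document}

\title[The compact support principle on manifolds]{Keller--Osserman conditions and the compact support principle on Riemannian manifolds}
\author{Claude}
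\date{Autonomous unpublished manuscript}

\subjclass[2020]{58J05, 35J62, 35B50, 58J65}
\keywords{Compact support principle, Keller--Osserman condition, weighted manifolds, Sobolev constants, Feller property}

\begin{abstract}
We give a sharp geometric test under which the Keller--Osserman condition at zero characterizes the compact support principle for the inequality $Lu\ge b(x)f(u)\ell(|\nabla u|)$ on a complete weighted manifold. Here $L$ is a non-linear diffusion operator, such as the $p$-Laplacian or the mean curvature operator. The test has the form of Grigor'yan's volume test, with the Sobolev constants of balls in place of their volume. It involves no curvature and is stable under bi-Lipschitz changes of the metric. As a special case we obtain the principle under the optimal lower bound on the modified Bakry--Emery Ricci tensor alone, with no assumption on the cut locus. A second theorem requires no control of volumes, and applies when the injectivity radius decays like $e^{-r^p}$. In this larger class the Keller--Osserman condition is no longer sufficient for every $f$, and we find the condition that replaces it.
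\end{abstract}

\maketitle

\section{Introduction}

Let $u\ge 0$ satisfy
\begin{equation}\label{eq:euclid}
\Delta u\ge f(u)
\end{equation}
outside a ball of $\R^m$, where $f$ is continuous and non-decreasing, $f(0)=0$, and $f>0$ on $\R^+=(0,+\infty)$. Put $F(t)=\int_0^tf$. The function $1/\sqrt F$ governs two phenomena. Its integrability at infinity is the condition of Keller \cite{Ke} and Osserman \cite{Os}, which rules out non-trivial entire solutions. Its integrability at zero forces $u$ to vanish outside a compact set as soon as $u\to0$ at infinity. Indeed, the formula
\[
\int_0^{\alpha(t)}\frac{ds}{\sqrt{2F(s)}}=\max\{t,0\}
\]
then defines, for small $t$, a solution of $\alpha''=f(\alpha)$ that vanishes for $t\le0$. The function $v=\alpha(R-|x|)$ satisfies
\begin{equation}\label{eq:barrier}
\Delta v=f(v)-\alpha'\,\Delta|x|\le f(v),
\end{equation}
and for large $R$ it lies above $u$ near infinity. This \emph{compact support principle} goes back to B\'enilan, Brezis and Crandall \cite{BBC}. For quasilinear operators on $\R^m$, the necessary and sufficient condition is due to Pucci, Serrin and Zou, see \cite{PSZ,PSbook}.

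Let now $M$ be a complete, connected, non-compact Riemannian manifold of dimension $m\ge2$. We write $B_\rho(x)$ for geodesic balls, $r(x)$ for the distance from a fixed origin $o$, and $B_\rho=B_\rho(o)$. Given a positive weight $D\in C^2(M)$, all integrals, norms and perimeters refer to the measure $D\,dV$, and $|E|$ is the measure of $E$. We put $\diver_DY=D^{-1}\diver(DY)$ and $L_Du=\diver_D\nabla u$. Following Mari, Rigoli and Setti \cite{MRS}, we consider the inequality
\begin{equation}\label{eq:main}
L_{D,\vp}u:=\diver_D\Bigl(\frac{\vp(|\nabla u|)}{|\nabla u|}\nabla u\Bigr)\ge b(x)f(u)\ell(|\nabla u|),
\end{equation}
with $b$ continuous and positive, and, for $n>m$, the modified Bakry--Emery tensor
\[
\Ric_{n,m}(L_D)=\Ric-\mathrm{Hess}\log D-\tfrac1{n-m}\,d\log D\otimes d\log D .
\]
By a solution we always mean a non-negative, locally Lipschitz weak solution.

\begin{definition}
An \emph{exterior set} is an unbounded open set $\Omega\subset M$ with compact boundary. The \emph{compact support principle} {\rm(CSP)} holds for \eqref{eq:main} if every solution on an exterior set which tends to zero as $r(x)\to+\infty$ vanishes for large $r(x)$.
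\end{definition}

The Keller--Osserman condition at infinity is treated in \cite{MRS}. The Liouville theorem proved there rests on barriers that increase with $r$. These require an upper bound for $L_Dr$, which a lower bound on $\Ric_{n,m}(L_D)$ provides. By contrast, \eqref{eq:barrier} requires a \emph{lower} bound for $L_Dr$. No Ricci bound gives this, and it generally fails on the cut locus.

The principle on manifolds was studied in \cite{PRS,RSV}, and it is one of the main themes of the monograph \cite{BMPR}. The general sufficient conditions known to us assume a pole or a lower bound for the Laplacian of the distance, or else concern the $p$-Laplacian and make further assumptions on its Green kernel. For the Laplacian, see also \cite{BPS}, and the exhaustion functions of \cite{BS}. Two questions thus arise. Is a Ricci lower bound enough for (CSP) in the generality of \cite{MRS}? Is there a criterion that, like Grigor'yan's test for stochastic completeness \cite{Gr}, does not involve curvature? We answer both in the affirmative.

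As in \cite{MRS}, a function $g$ is $C$-increasing on an interval if, for some $C\ge1$, $g(s)\le Cg(t)$ whenever $s\le t$. Our structural assumptions are the following.
\begin{itemize}
\item[($\Phi$)] $\vp\in C^0([0,+\infty))\cap C^1(\R^+)$, $\vp(0)=0$, $\vp'>0$ on $\R^+$, and $t\vp'(t)\le\kappa\vp(t)$ on $(0,1]$ for some $\kappa>0$.
\item[($L$)] $\ell\in C^0([0,+\infty))$, $\ell>0$ on $\R^+$, and $\ell$ is $C$-increasing on $(0,1]$.
\item[($\chi$)] Setting $\omega=\vp/\ell$, the function $t^{-\chi}\omega(t)$ is $C$-increasing on $(0,1]$ for some $\chi>0$.
\item[($F$)] $f\in C^0([0,+\infty))$, $f(0)=0$, $f>0$ on $\R^+$, and $f$ is $C$-increasing on $(0,1]$.
\end{itemize}
These are local versions of the assumptions of \cite[Section 4]{MRS}, with $\chi=1-\theta$ in the notation used there. If $\ell(t)=t^q$ with $q\ge0$, the first three hold for the $p$-Laplacian with $\chi=p-1-q>0$, and for the mean curvature operator with $\chi=1-q>0$. The Keller--Osserman condition at zero is
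\begin{equation}\label{KO0}\tag{KO$_0$}
\frac1{K^{-1}(F(t))}\in L^1(0^+),\qquad\text{where }\ K(t)=\int_0^t\frac{s\vp'(s)}{\ell(s)}\,ds .
\end{equation}
In both examples it reads $F^{-1/(\chi+1)}\in L^1(0^+)$.

Fix $\nu>1$ and let $\nu'=\nu/(\nu-1)$. For a ball $B=B_\rho(x)$, let $I(B)$ be the least constant such that
\begin{equation}\label{eq:I}
\|\psi\|_{\nu'}\le I(B)\,|B|^{-1/\nu}\int\bigl(\rho|\nabla\psi|+|\psi|\bigr)\qquad\forall\,\psi\in\Lip_c(B).
\end{equation}
Throughout the paper $S\ge1$ is a continuous non-decreasing function on $\R^+$, and $0<\tilde b\le1$ is a continuous non-increasing one.

\begin{ThmA}
Assume {\rm($\Phi$), ($L$), ($\chi$)} and {\rm($F$)}. Suppose that, for some $\rho_o\in(0,1/8]$,
\begin{equation}\label{eq:hypA}
b(x)\ge\tilde b(r(x)),\qquad \log\bigl(2+I(B_\rho(x))\bigr)\le S(r(x))
\end{equation}
whenever $r(x)\gg1$ and $0<\rho\le\rho_o\,r(x)$, and that
\begin{equation}\label{T}\tag{T}
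\int^{+\infty}\Bigl(\frac{r\,\tilde b(r)}{S(r)}\Bigr)^{1/\chi}dr=+\infty .
\end{equation}
Then {\rm(CSP)} holds for \eqref{eq:main} if and only if \eqref{KO0} holds.

Moreover, under \eqref{KO0} every bounded solution on an exterior set is locally constant outside a ball, and vanishes there if $\ell(0)>0$. If the structural assumptions hold with $\R^+$ in place of $(0,1]$, and $1/K^{-1}(F)\in L^1(\R^+)$, then this is true of all solutions, and the ball does not depend on the solution.
\end{ThmA}

For $\chi=1$ and $\tilde b\equiv1$, condition \eqref{T} is Grigor'yan's test with $S(r)$ in place of $\log|B_r|$. It is unaffected if $S(r)$ and $\tilde b(r)$ are replaced by multiples of $S(Cr)$ and $\tilde b(Cr)$. Hence the hypotheses of Theorem A are stable under bi-Lipschitz changes of the metric, and under multiplication of $D$ by a factor bounded above and away from zero.

\begin{CorAone}
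Assume {\rm($\Phi$), ($L$), ($\chi$), ($F$)} and \eqref{T}. Suppose that, for some $n>m$,
\[
\Ric_{n,m}(L_D)\ge-\bigl(S(r)/r\bigr)^2,\qquad b\ge\tilde b(r)\qquad\text{for }r\gg1 .
\]
Then the conclusions of Theorem A hold. In particular, they hold if
\[
\Ric_{n,m}(L_D)\ge-H^2(1+r^2)^{\beta/2},\qquad b\ge c\,r^{-\mu}\qquad\text{for }r\gg1,
\]
with $c>0$, $\beta\ge-2$, $\mu\ge0$ and $\mu+\beta/2\le\chi$.
\end{CorAone}

The last restriction is the one that appears in \cite[Theorem A]{MRS} for $\theta<1$. Thus the same geometry governs the two Keller--Osserman conditions. Note that we use the bound on the whole tensor, and not only on its radial part.

The constant $I(B)$ is large if $B$ contains thin regions, but also if $B$ has large volume. When there is no gradient term, the volume can be left unrestricted. Given $p>1$, let $p'=p/(p-1)$ and introduce the condition
\begin{equation}\label{KOs}\tag{KO$_0^*$}
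\frac1t\Bigl(\frac{\Theta(t)}{\log(1/t)}\Bigr)^{1/p'}\in L^1(0^+),\qquad\text{where }\ \Theta(t)=\int_0^t\frac{ds}{f(s)^{1/(p-1)}} .
\end{equation}
If $t^{p-1}/f(t)$ is $C$-increasing on $(0,1]$, this follows from the classical condition $F^{-1/p}\in L^1(0^+)$. In general it does not, even for increasing $f$; see Lemma \ref{lem:blocks} and Remark \ref{rem:example}.

\begin{ThmB}
Assume {\rm($\Phi$), ($F$)} and \eqref{KOs}, and let $\vp(t)\le Ct^{p-1}$ on $(0,1]$. Suppose that for every $r\ge1$
\begin{equation}\label{eq:hypB}
\|\psi\|_{\nu'}\le e^{S(r)}\int\bigl(|\nabla\psi|+|\psi|\bigr)\qquad\forall\,\psi\in\Lip_c(B_r),
\end{equation}
and that
\begin{equation}\label{Tp}\tag{T$_p$}
\int^{+\infty}\Bigl(\frac r{S(r)}\Bigr)^{1/(p-1)}dr=+\infty .
\end{equation}
Then {\rm(CSP)} holds for $L_{D,\vp}u\ge b_of(u)$, for every constant $b_o>0$.
\end{ThmB}

Since only the logarithm of the Sobolev constant matters, very rough geometric information is enough.

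\begin{CorBone}
Let $D\equiv1$, assume \eqref{Tp}, and suppose that either
\begin{itemize}
\item[(a)] the injectivity radius at each point $x\ne o$ is at least $e^{-S(r(x))}$, or
\item[(b)] $M$ is isometrically immersed in a Euclidean space, and its mean curvature vector has length at most $e^{S(r(x))}$.
\end{itemize}
Let $f$ satisfy {\rm($F$)}, with $t^{p-1}/f(t)$ $C$-increasing on $(0,1]$. Then {\rm(CSP)} holds for $\Delta_pu\ge f(u)$ if and only if $F^{-1/p}\in L^1(0^+)$. For $p=2$ the same is true of the mean curvature operator.
\end{CorBone}

Recall that $M$ has the Feller property if the heat semigroup of $L_D$ preserves the space of continuous functions vanishing at infinity.

\begin{CorBtwo}
Suppose that $\int^{+\infty}r\,dr/S(r)=+\infty$, and that either the bound on $I$ in \eqref{eq:hypA} or \eqref{eq:hypB} holds. Then $M$ has the Feller property.
\end{CorBtwo}

This contains the theorems of Yau \cite{Ya} and Hsu \cite{Hs}, which assume Ricci lower bounds. Criteria based on uniform Sobolev or isoperimetric inequalities can be found in \cite{PS,BPS}. Corollary B2 shows, for instance, that a complete manifold with injectivity radius at least $ce^{-r^2}$ has the Feller property, whatever its curvature is.

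Our last result shows that the above conditions cannot be weakened.

\begin{ThmC}
Assume {\rm($\Phi$), ($L$), ($\chi$)} and {\rm($F$)}.
\begin{itemize}
\item[(i)] If \eqref{KO0} fails, then {\rm(CSP)} fails for \eqref{eq:main}, for all $M$, $D$ and $b$.
\item[(ii)] Let $\omega(t)\ge ct^\chi$ on $(0,1]$, let $S$ and $\tilde b$ be smooth, and suppose that \eqref{T} fails. Then there are a complete $m$-manifold of finite volume and a function $b$, with $\Ric\ge-C(S(r)/r)^2$ and $b\ge\tilde b(r)$ for $r\gg1$, such that {\rm(CSP)} fails for \eqref{eq:main} with $D\equiv1$, whatever $f$ is.
\item[(iii)] Let $\vp(t)=t^{p-1}$. If \eqref{KOs} fails, there is a weight $D$ on the flat cylinder $\R\times\mathbb S^1$ such that \eqref{eq:hypB} holds with $\nu=2$ and $S$ constant, while {\rm(CSP)} fails for $L_{D,\vp}u\ge f(u)$.
\end{itemize}
\end{ThmC}

Part (i) is known in essence, see \cite{PRS,BMPR}; we include a proof under the present assumptions. Part (ii) shows that no upper bound on the volume growth can replace \eqref{eq:hypA}. By (iii), \eqref{KOs} is exactly the condition for (CSP) to hold for the $p$-Laplacian on all the manifolds of Theorem B. In that class, therefore, geometry does change the form of the Keller--Osserman condition. We do not know whether this already happens under assumption (a) of Corollary B1.

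The main tool is Theorem \ref{thm:growth}. It shows that a subsolution grows in a ball $B$ of radius $\rho$ at the rate that a radial barrier would predict if $\rho L_Dr$ were bounded by $\log(2+I(B))$. Its proof uses exponential test functions, in the tradition of \cite{Gr} and \cite[Section 5]{MRS}, and De Giorgi's truncations. A separate argument is needed to handle the regions where $u$ is nearly constant, since $\ell$ may vanish at zero. Energy methods for compact supports in Euclidean domains are described in \cite{ADS}, and chains of balls were used for the Feller property in \cite{Hs}.

The remaining sections are:
\begin{itemize}
\item[2] Estimates for Sobolev constants.
\item[3] A growth estimate.
\item[4] Proof of Theorem A.
\item[5] Proof of Theorem B and its consequences.
\item[6] Proof of Theorem C.
\end{itemize}
The letters $c$ and $C$ stand for positive constants whose value is not fixed.

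\section{Estimates for Sobolev constants}

Here we connect \eqref{eq:hypA} and \eqref{eq:hypB} with geometry. The arguments are classical, and we give them in order to keep track of the constants. Since
\[
\|\psi\|_{\nu'}\le\int_0^\infty|\{|\psi|>t\}|^{1/\nu'}\,dt,
\]
the co-area formula reduces each Sobolev inequality to its version for characteristic functions of smooth, relatively compact open sets.

The first proof follows Buser \cite{Bu} and Coulhon and Saloff-Coste \cite{CS}.

\begin{proposition}\label{prop:ricci}
If $\Ric_{n,m}(L_D)\ge-H^2$ on $B_{4\rho}(x)$ and $\nu=n$, then $I(B_\rho(x))\le e^{C(1+H\rho)}$ with $C=C(n)$.
\end{proposition}

\begin{proof}
Let $B=B_\rho(x)$, and write $\Lambda$ for any constant of the form $e^{C(1+H\rho)}$. Let $\mathcal A(t)$ be the density of $D\,dV$ in polar coordinates along a minimizing geodesic contained in $B_{4\rho}(x)$. The Riccati comparison of \cite[Lemma 2.2 and Proposition 2.3]{MRS}, which takes place along that geodesic, gives $(\log\mathcal A)'\le(n-1)/t+CH$. Let $\gamma_{yz}:[0,1]\to M$ be the minimizing geodesic from $y$ to $z$, which is unique for a.e.\ $z$. Then, for $y\in B_{2\rho}(x)$, $s\le2\rho$, $\tau\in(0,1]$ and $g\ge0$,
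\begin{equation}\label{eq:jac}
\int_{B_s(y)}g(\gamma_{yz}(\tau))\,dz\le\Lambda\tau^{-n}\int_{B_{\tau s}(y)}g .
\end{equation}
Let $s\le\rho$. Taking $g=1$, we see that $|B_s(y)|\ge\Lambda_1^{-1}(s/\rho)^n|B|$ for $y\in B$, with $\Lambda_1$ of the same form. We also see that $|B_s(y)|$ and $|B_s(z)|$ agree up to a factor $\Lambda$ if $y\in B$ and $z\in B_s(y)$.

For $\psi\in C_c^\infty(B)$ we have $|\psi(y)-\psi(z)|\le s\int_0^1|\nabla\psi|(\gamma_{yz}(\tau))\,d\tau$ when $z\in B_s(y)$. We apply \eqref{eq:jac} in the variable $z$ for $\tau\ge1/2$, and in the variable $y$ for $\tau\le1/2$. This yields
\begin{align*}
\int_B\frac{dy}{|B_s(y)|}\int_{B_s(y)}|\psi(y)-\psi(z)|\,dz
&\le\Lambda s\int_{B_{2\rho}(x)}\frac{dy}{|B_s(y)|}\int_{B_s(y)}|\nabla\psi|\\
&\le\Lambda s\int|\nabla\psi| .
\end{align*}
Let $E\Subset B$ be smooth and $s=\rho\,(2\Lambda_1|E|/|B|)^{1/n}$. If $s\le\rho$, then $|B_s(y)|\ge2|E|$ on $B$, and letting $\psi\to1_E$ we get $|E|\le2\Lambda s\Per(E)$. If $s>\rho$, then $|E|^{-1/n}\le\Lambda|B|^{-1/n}$. In both cases
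\[
|E|^{1-1/n}\le\Lambda|B|^{-1/n}\bigl(\rho\Per(E)+|E|\bigr).\qedhere
\]
\end{proof}

Next we use an inequality of Croke \cite[Theorem 11]{Cr}: if $D\equiv1$, and every geodesic issuing from a point of a bounded domain $E$ minimizes until it first meets $\partial E$, then $\Per(E)\ge c_m|E|^{1-1/m}$.

\begin{proposition}\label{prop:inj}
Let $D\equiv1$, and suppose that the injectivity radius is at least $\iota>0$ at all points of an open set $G$. Then
\[
\|\psi\|_{m/(m-1)}\le C(m)\int\bigl(|\nabla\psi|+\iota^{-1}|\psi|\bigr)\qquad\forall\,\psi\in\Lip_c(G).
\]
\end{proposition}

\begin{proof}
Let $E\Subset G$ be smooth and open, and let $\delta=\delta(m)>0$ be small. If $|E|\ge\delta(\iota/4)^m$, then $|E|^{1-1/m}\le C|E|/\iota$. Otherwise, for $y\in E$ put $V(s)=|E\cap B_s(y)|$, and let $s_y\in(0,\iota/4)$ be the largest $s$ with $V(s)\ge\delta s^m$. For a.e.\ $s<\iota/2$, Croke's inequality gives
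\[
c_mV(s)^{1-1/m}\le\Per(E;B_s(y))+V'(s).
\]
Integrating over $(s_y,2s_y)$ we find
\[
c_m\delta^{1-1/m}s_y^m\le s_y\Per(E;B_{2s_y}(y))+2^m\delta s_y^m .
\]
For small $\delta$ it follows that $\Per(E;B_{2s_y}(y))\ge cs_y^{m-1}\ge cV(10s_y)^{1-1/m}$. Choose disjoint balls $B_{2s_y}(y)$ whose five-fold enlargements cover $E$, and add these inequalities. This gives $|E|^{1-1/m}\le C\Per(E)$.
\end{proof}

\section{A growth estimate}\label{sec:growth}

In this section $B=B_\rho(x)$ is a fixed ball, $d$ is the distance from $x$, and we write $B(s)=B_s(x)$. Functions and weak inequalities are given in a neighborhood of $\overline B$. Assumption ($\Phi$) is in force. For a Lipschitz function $u$ we put
\[
X=\frac{\vp(|\nabla u|)}{|\nabla u|}\nabla u,\qquad U(s)=\max_{\overline{B(s)}}u .
\]
The function $U$ is continuous and non-decreasing.

We start with an estimate showing that the flux of a slowly varying subsolution is exponentially small away from the boundary.

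\begin{lemma}\label{lem:flux}
Let $v$ be Lipschitz, and let $Y$ and $Q\ge0$ be bounded, with $\diver_DY\ge Q$ weakly and $\langle Y,\nabla v\rangle=|Y||\nabla v|$. Let $0<h<R\le\rho$ and $s,\alpha>0$. Suppose that $v\le sh$ on $B(R)$, and that
\[
Q\ge4\alpha s|Y|\qquad\text{a.e.\ on }B(R)\cap\{v>0,\ |\nabla v|\le2s\}.
\]
Then, for $\eta\ge1/\alpha$,
\[
\int_{B(R-h)\cap\{v\ge\eta\}}\bigl(Q+2\alpha|Y||\nabla v|\bigr)\le16\,\alpha s\,e^{-\alpha\eta}\int_{B(R)\cap\{v>0,\ |\nabla v|<s\}}|Y| .
\]
\end{lemma}

\begin{proof}
The function $z=v-s(d-R+h)_+$ is non-positive on $\partial B(R)$, and $\langle Y,\nabla z\rangle\ge|Y|(|\nabla v|-s)$. Testing with $e^{\alpha z_+}-1$, extended by zero outside $B(R)$, we obtain
\[
\int_{B(R)\cap\{z>0\}}\Bigl[\alpha e^{\alpha z}|Y|\bigl(|\nabla v|-s\bigr)+Q\bigl(e^{\alpha z}-1\bigr)\Bigr]\le0 .
\]
Where $e^{\alpha z}<2$, the integrand is at least $-2\alpha s|Y|\,1_{\{|\nabla v|<s\}}$. Where $e^{\alpha z}\ge2$, it is at least $e^{\alpha z}Q/4$ if $|\nabla v|\le2s$, and at least $e^{\alpha z}(Q+\alpha|Y||\nabla v|)/2$ otherwise. In both cases it is at least $e^{\alpha z}(Q+2\alpha|Y||\nabla v|)/8$. Since $z=v$ on $B(R-h)$, the claim follows.
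\end{proof}

The second lemma is a form of De Giorgi's local bound.

\begin{lemma}\label{lem:DG}
Suppose that $\|\psi\|_{\nu'}\le J\int(\rho|\nabla\psi|+|\psi|)$ for all $\psi\in\Lip_c(B)$, and that $L_{D,\vp}u\ge0$. If $0<h<R\le\rho$ and $t<U(R-h)$, then
\[
U(R-h)-t\le3(\nu+1)\,J\,\frac\rho h\,\bigl(U(R)-t\bigr)\,\bigl|B(R)\cap\{u>t\}\bigr|^{1/\nu}.
\]
\end{lemma}

\begin{proof}
Put $s=(U(R)-t)/h$, $z=u-t-s(d-R+h)_+$ and $E_l=B(R)\cap\{z>l\}$. For $l>0$, testing with $(z-l)_+$ gives $\int_{E_l}\vp(|\nabla u|)(|\nabla u|-s)\le0$. As $\vp$ is increasing,
\[
\vp(s)\bigl(|\nabla u|-s\bigr)\le\vp(|\nabla u|)\bigl(|\nabla u|-s\bigr),
\]
and hence $\int_{E_l}|\nabla z|\le2s|E_l|$. Also $z\le s\rho$. The Sobolev and H\"older inequalities then give
\[
y(l):=\int_{E_l}(z-l)\le3J\rho s\,|E_l|^{1+1/\nu}.
\]
For $0<l<U(R-h)-t$ we have $y>0$ and, a.e., $y'=-|E_l|$. Therefore
\[
-(\nu+1)\bigl(y^{1/(\nu+1)}\bigr)'\ge(3J\rho s)^{-\nu/(\nu+1)} .
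\]
Integrate over this interval, and use $y(0^+)\le3J\rho s|E_0|^{1+1/\nu}$ together with $E_0\subset\{u>t\}$.
\end{proof}

The third lemma is a version of Hopf's lemma. The size of its constant will play no role.

\begin{lemma}\label{lem:hopf}
If $L_{D,\vp}u\ge0$ and $U(\rho/2)>u(x)$, there exists $c_u>0$ such that $U(a')-U(a)\ge c_u(a'-a)$ for $\rho/2\le a<a'\le\rho$.
\end{lemma}

\begin{proof}
Choose $a_0>0$ with $U(a_0)<U(\rho/2)$. Since $\Ric_{m+1,m}(L_D)$ is bounded below on compact sets, \cite[Proposition 2.3]{MRS} gives $C_1>0$ such that $L_Dd\le C_1$ weakly on $\{a_0<d<\rho\}$. Let $g(s)=\vp^{-1}(\eta e^{-C_1s})$, with $\eta>0$ so small that $\rho g(0)\le U(\rho/2)-U(a_0)$. The function
\[
w=U(a')-\int_d^{a'}g(s)\,ds
\]
satisfies $L_{D,\vp}w=\diver_D(\eta e^{-C_1d}\nabla d)\le0$ weakly on $\{a_0<d<a'\}$. Moreover, $w\ge U(a_0)$ where $d=a_0$, and $w=U(a')$ where $d=a'$. We test the difference of the inequalities for $u$ and $w$ with $(u-w)_+$. By the strict monotonicity of $\vp$, this gives $u\le w$ on the annulus. Thus $U(a)\le U(a')-(a'-a)g(\rho)$.
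\end{proof}

We can now prove the main estimate.

\begin{theorem}\label{thm:growth}
Assume {\rm($\Phi$), ($L$)} and {\rm($\chi$)}. There exist $c_*\in(0,1)$ and $C_*$, depending only on $\nu$ and on the constants in these assumptions, with the following property. Let $u$ be Lipschitz, and suppose that $x$ is not a local maximum point of $u$. Let $L_{D,\vp}u\ge Q\ge0$, where $Q$ is bounded and $Q\ge A\ell(|\nabla u|)$ on $B\cap\{u>u(x)\}$ for a constant $A>0$. If
\[
\sup_Bu\le u(x)+c_*\sigma\rho
\]
for some $\sigma\in(0,1]$, then
\[
A\rho\le C_*\,\omega(\sigma)\log\bigl(2+I(B)\bigr).
\]
If the assumptions hold with $\R^+$ in place of $(0,1]$, every $\sigma>0$ is allowed.
\end{theorem}

\begin{proof}
Multiplying $D$ by a constant, we may assume that $|B|=1$. Put $I=2+I(B)$, $k=1+2/\chi$, $c_*=2^{-k-3}$ and $y=A\rho/\omega(\sigma)$.

\emph{Step 1: choice of an annulus.} By Lemma \ref{lem:hopf}, the quotient
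\[
\frac{U(a')-U(a)}{(a'-a)^k},\qquad\rho/2\le a<a'\le\rho,
\]
is positive and tends to infinity as $a'-a\to0$. It therefore attains its minimum, say on the interval $[a,a+h]$. Set
\[
\delta=U(a+h)-U(a),\qquad\vartheta=h/\rho,\qquad s=4\delta/h .
\]
Comparison with subintervals shows that
\begin{equation}\label{eq:sub}
U(a_2)-U(a_1)\ge\delta\Bigl(\frac{a_2-a_1}h\Bigr)^k\qquad\text{for }a\le a_1<a_2\le a+h .
\end{equation}
Comparison with $[\rho/2,\rho]$ shows that $2s\le\sigma\vartheta^{k-1}$. By ($\chi$), it follows that
\begin{equation}\label{eq:om}
\omega(t)\le C_0\,\vartheta^2\omega(\sigma)\qquad\text{for }0<t\le2s .
\end{equation}
We shall bound from both sides the integral of $|\nabla u|$ over
\[
G=B(a+3h/4)\cap\{u\ge U(a+h/4)\}.
\]

\emph{Step 2: the upper bound.} Define $\alpha$ by $4\alpha s=A/(C_0\vartheta^2\omega(\sigma))$, and let $\eta=4^{-k}\delta$. Then $\alpha\eta=c\,y/\vartheta$. If $\alpha\eta<1$, then $y\le C$ and we are done. Otherwise we apply Lemma \ref{lem:flux} with $v=u-U(a)$, $Y=X$, $R=a+h$, and $h/4$ in place of $h$. Its hypothesis on $Q$ follows from \eqref{eq:om}, and $v\ge\eta$ on $G$ by \eqref{eq:sub}. We obtain
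\[
\int_G\vp(|\nabla u|)|\nabla u|\le8s\,\vp(s)\,e^{-\alpha\eta}.
\]
By ($\Phi$), $\vp(\tau s)\ge\tau^\kappa\vp(s)$ for $\tau\in(0,1)$. Splitting $G$ according to whether or not $|\nabla u|\le\tau s$, we get $\int_G|\nabla u|\le\tau s+8s\tau^{-\kappa}e^{-\alpha\eta}$. The choice $\tau=e^{-\alpha\eta/(\kappa+1)}$ gives
\begin{equation}\label{eq:upper}
\int_G|\nabla u|\le9s\,e^{-cy/\vartheta}.
\end{equation}

\emph{Step 3: the lower bound.} Let $\Lambda=I/\vartheta$, and let $N$ be a positive integer, to be chosen. Divide $[a+h/4,a+h/2]$ into $4N$ equal intervals, and group them into $N$ blocks of four. By \eqref{eq:sub}, $U$ increases by at least
\[
w=\delta\,(16N)^{-k}
\]
on each interval. Since $|B|=1$, there is a block, with division points $a_0<\dots<a_4$ and levels $t_i=U(a_i)$, such that
\[
\Sigma=B\cap\{t_0<u<t_4\}\qquad\text{satisfies}\qquad|\Sigma|\le1/N .
\]
Let $E=B(a_3)\cap\{u>t_1\}$. We apply Lemma \ref{lem:DG} with $J=I$, $R=a_3$, $t=t_1$, and $a_3-a_2$ in place of $h$. Since $t_2-t_1\ge w$ and $t_3-t_1\le\delta$, it gives
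\begin{equation}\label{eq:E}
|E|^{1/\nu}\ge c\,\Lambda^{-1}N^{-k-1}.
\end{equation}

Take Lipschitz functions $\zeta_1,\zeta_2$ with values in $[0,1]$ as follows. The first equals $1$ on $[t_1,t_3]$, vanishes outside $(t_0,t_4)$, and has slope at most $1/w$. The second equals $1$ on $[0,a+h/2]$, vanishes on $[a+3h/4,+\infty)$, and has slope at most $4/h$. Then $\xi=\zeta_1(u)\zeta_2(d)$ equals $1$ on $E$ and vanishes outside $G\cap\Sigma$. Let $q=2\nu^2(k+1)$ and $Z=\|\xi^q\|_{\nu'}$. Inequality \eqref{eq:I} for $\xi^q$ yields
\begin{equation}\label{eq:Z}
Z\le\frac{qI\rho}w\int_G|\nabla u|+5q\Lambda\int_\Sigma\xi^{q-1}.
\end{equation}
By H\"older's inequality, $\int_\Sigma\xi^{q-1}\le Z^{1-1/q}N^{-1/\nu}$. By \eqref{eq:E},
\begin{equation}\label{eq:Zlow}
Z\ge|E|^{1/\nu'}\ge\bigl(c\,\Lambda^{-1}N^{-k-1}\bigr)^{\nu-1},
\end{equation}
so that $Z^{-1/q}\le C\Lambda N^{1/(2\nu)}$. The last term of \eqref{eq:Z} is therefore at most $C_1\Lambda^2N^{-1/(2\nu)}Z$, with $C_1\ge1$. We choose $N=\lceil(2C_1\Lambda^2)^{2\nu}\rceil$ and absorb this term in the left hand side. Since $w/\rho=\frac14s\vartheta(16N)^{-k}$, from \eqref{eq:Z} and \eqref{eq:Zlow} we obtain
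\begin{equation}\label{eq:lower}
\int_G|\nabla u|\ge c\,s\,\Lambda^{-C}.
\end{equation}

Together, \eqref{eq:upper} and \eqref{eq:lower} give $y\le C\vartheta\log(I/\vartheta)\le C\log I$, as required.
\end{proof}

\section{Proof of Theorem A}

The idea is to start from a distant point where $u>0$, and to use Theorem \ref{thm:growth} to move to nearby points where $u$ is larger. Condition \eqref{KO0} limits the total gain, while \eqref{T} shows that a long journey requires a large gain. Two elementary facts are needed first.

\begin{lemma}\label{lem:K}
Under {\rm($\Phi$), ($L$)} and {\rm($\chi$)}, for $t,\tau\in(0,1]$ we have
\[
c\,t\omega(t)\le K(t)\le C\,t\omega(t),\qquad K(\tau t)\le C\tau^{1+\chi}K(t).
\]
In particular, \eqref{KO0} is unchanged if $f$ and $\ell$ are replaced by comparable functions. If the assumptions hold on $\R^+$, every $t>0$ is allowed.
\end{lemma}

\begin{proof}
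We have $K(t)\le\kappa\int_0^t\omega\le Ct\omega(t)$. By ($L$) and ($\chi$), $\vp(\tau t)\le C\tau^\chi\vp(t)$. Hence $\vp(\tau_0t)\le\vp(t)/2$ for a fixed $\tau_0$, and
\[
K(t)\ge\frac{c\,\tau_0t}{\ell(t)}\int_{\tau_0t}^t\vp'\ge c\,t\omega(t).
\]
The remaining assertions follow from these bounds and ($\chi$).
\end{proof}

Define
\begin{equation}\label{eq:gamma}
\ve(r)=\frac{\tilde b(2r)}{S(2r)}\le1,\qquad\gamma(r)=\min\Bigl\{\frac1r,\ \bigl(r\ve(r)\bigr)^{1/\chi}\Bigr\}.
\end{equation}
Considering separately the cases $r^{\chi+1}\ve(r)\ge1$ and $r^{\chi+1}\ve(r)<1$, one checks that
\begin{equation}\label{eq:min}
\min\bigl\{\ve(r)^{1/(\chi+1)},\ (r\ve(r))^{1/\chi}\bigr\}\ge\gamma(r).
\end{equation}
Since $\ve$ is non-increasing, \eqref{T} is equivalent to the divergence of the series $\sum_j(2^{j(\chi+1)}\ve(2^j))^{1/\chi}$. Replacing each term by its minimum with $1$ does not affect divergence. Thus \eqref{T} implies $\int^{+\infty}\gamma=+\infty$.

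\begin{lemma}\label{lem:chain}
Assume \eqref{T}. Let $u\ge0$ be continuous on an exterior set $\Omega$ with $\partial\Omega\subset B_{R_1/2}$, and let $\mathcal Z\subset\{u>0\}$. Let $\Xi\ge0$ be a bounded increasing function, defined on the values taken by $u$ outside $B_{R_1/2}$. Let $\rho\le r/8$ be a positive continuous function on $\{u>0\}\setminus B_{R_1}$. Suppose that, for some $c>0$, each $x\in\mathcal Z\setminus B_{R_1}$ admits a point $x'\in\mathcal Z\cap B_{\rho(x)}(x)$ with
\begin{equation}\label{eq:step}
\Xi(u(x'))\ge\Xi(u(x))+c\,\rho(x)\,\gamma(r(x)).
\end{equation}
Then $\mathcal Z\subset B_R$, where $R$ depends only on $R_1$, $c$, $\chi$, $\gamma$ and $\sup\Xi$.
\end{lemma}

\begin{proof}
Put $\Gamma(s)=\int_{R_1}^s\gamma(2t)\,dt$, so that $\Gamma(+\infty)=+\infty$. If $|t-r|\le r/8$, then $\gamma(2t)\le C\gamma(r)$. Hence \eqref{eq:step} implies
\begin{equation}\label{eq:Gamma}
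\bigl|\Gamma(r(x'))-\Gamma(r(x))\bigr|\le C\bigl[\Xi(u(x'))-\Xi(u(x))\bigr].
\end{equation}
Given $x_0\in\mathcal Z\setminus B_{R_1}$, set $x_{i+1}=x_i'$ as long as $r(x_i)\ge R_1$. By \eqref{eq:Gamma} the sequence $r(x_i)$ is bounded, and $u(x_i)\ge u(x_0)$. The points $x_i\notin B_{R_1}$ thus lie in a compact subset of $\{u>0\}$, on which the gain in \eqref{eq:step} is bounded away from zero. As $\Xi$ is bounded, some $x_i$ belongs to $B_{R_1}$. Adding the inequalities \eqref{eq:Gamma} we get $\Gamma(r(x_0))\le C\sup\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The necessity of \eqref{KO0} is Theorem C (i), which is proved in Section \ref{sec:C}. Assume \eqref{KO0}, and let $u$ be a solution on an exterior set $\Omega$. Fix $R_1\ge1$ such that $\partial\Omega\subset B_{R_1/2}$ and \eqref{eq:hypA} holds outside $B_{R_1/2}$. Suppose that $u\le u^*<+\infty$ outside $B_{R_1/2}$, as is the case if $u$ is bounded or tends to zero at infinity. Note that $f$ is $C$-increasing on $(0,u^*]$.

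For $0<t\le u^*$ define
\[
P(t)=K^{-1}\bigl(\min\{F(t),K(1)\}\bigr),\qquad\lambda(t)=\frac t{P(t)},\qquad\Xi(t)=\int_0^t\frac{ds}{P(s/2)} .
\]
By \eqref{KO0}, $\Xi$ is bounded. Since $P$ is non-decreasing, $\lambda\le\Xi$. By Lemma \ref{lem:K}, $P\omega(P)\le CF(t)\le Ctf(t)$, that is,
\begin{equation}\label{eq:omP}
\omega(P(t))\le C\lambda(t)f(t).
\end{equation}

Let $\mathcal Z$ be the set of points of $\{u>0\}$ that are not local maximum points of $u$. Take $x\in\mathcal Z\setminus B_{R_1}$, and write $r=r(x)$, $t=u(x)$, $\ve=\ve(r)$, $\lambda=\lambda(t)$. For a small constant $c_1\in(0,1)$, put
\[
\rho=\min\bigl\{\rho_or,\ \lambda\ve^{-1/(\chi+1)}\bigr\},\qquad\tau=c_1\Bigl(\frac{\ve\rho}\lambda\Bigr)^{1/\chi},\qquad\sigma=\tau P(t).
\]
Then $\tau\le\ve^{1/(\chi+1)}\le1$, so that $\sigma\le1$ and $\sigma\rho=t\tau\rho/\lambda\le t$. By ($\chi$) and \eqref{eq:omP},
\[
\omega(\sigma)\le C\tau^\chi\lambda f(t)=Cc_1^\chi\,\ve\rho f(t).
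\]
On $B=B_\rho(x)$, Theorem \ref{thm:growth} applies with $A=c\,\tilde b(2r)f(t)$. If $\sup_Bu\le t+c_*\sigma\rho$, it gives $\ve\rho f(t)\le C\omega(\sigma)$, which is impossible when $c_1$ is small. Hence $\sup_Bu>t+c_*\sigma\rho$.

The values of $u$ at local maximum points form a countable set, and $u(B)$ is an interval. We may therefore find $x'\in\mathcal Z\cap B$ with $u(x')>t+c_*\sigma\rho$. Since $P(s/2)\le P(t)$ for $s\le2t$,
\[
\Xi(u(x'))-\Xi(t)\ge\frac{c_*\sigma\rho}{P(t)}=c_*\tau\rho\ge c\,\rho\,\gamma(r).
\]
In the last step we used the boundedness of $\lambda$ and \eqref{eq:min}. By Lemma \ref{lem:chain}, $\mathcal Z\subset B_R$ for some $R\ge R_1$.

It follows that $u$ takes countably many values on $\Omega\setminus\overline{B_R}$, so it is constant on each component of this set. If $\ell(0)>0$, the constant is zero by \eqref{eq:main}. If $u\to0$ at infinity, it is zero on each unbounded component. Only finitely many components meet the compact set $\partial B_{R+1}$, and the others lie in $B_{R+1}$. So the union of the bounded components is bounded, and (CSP) follows.

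For the last assertion we take $u^*=+\infty$ and $P=K^{-1}(F)$. The function $\Xi$ is bounded on $\R^+$ by assumption, and the restriction $\sigma\le1$ is not needed. The same proof then applies, with constants independent of $u$.
\end{proof}

\begin{proof}[Proof of Corollary A1]
Let $r=r(x)$ be large and $\rho\le r/8$. On $B_{4\rho}(x)$ we have $\Ric_{n,m}(L_D)\ge-H_1^2$ with $H_1=2S(2r)/r$. By Proposition \ref{prop:ricci}, \eqref{eq:hypA} holds with $\nu=n$ and $CS(2r)$ in place of $S(r)$, and this change does not affect \eqref{T}. In the particular case we may take $S(r)=Cr^{1+\beta/2}$ for large $r$. The integrand in \eqref{T} is then a multiple of $r^{-(\mu+\beta/2)/\chi}$.
\end{proof}

\section{Proof of Theorem B and its consequences}

Before the proof we put \eqref{KOs} in a discrete form. For $j\ge0$ let
\[
t_j=e^{-2^j},\qquad\Theta_j=\int_{t_{j+1}}^{t_j}f^{-1/(p-1)} .
\]

\begin{lemma}\label{lem:blocks}
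Assume {\rm($F$)}. Then \eqref{KOs} holds if and only if
\begin{equation}\label{eq:blocks}
\sum_j2^{j/p}\,\Theta_j^{1/p'}<+\infty .
\end{equation}
This is the case if $F^{-1/p}\in L^1(0^+)$ and $t^{p-1}/f(t)$ is $C$-increasing on $(0,1]$.
\end{lemma}

\begin{proof}
The integral over $(t_{j+1},t_j)$ of the function in \eqref{KOs} lies between $c\,2^{j/p}\Theta(t_{j+1})^{1/p'}$ and $2^{j/p}\Theta(t_j)^{1/p'}$. Since
\[
\Theta_j^{1/p'}\le\Theta(t_j)^{1/p'}\le\sum_{i\ge j}\Theta_i^{1/p'},
\]
the equivalence follows by summation.

Next let $g(t)=(t^{p-1}/f(t))^{1/p}$ be $C$-increasing. Then $\Theta_j\le C2^jg(t_j)^{p'}$, and the series \eqref{eq:blocks} is at most $C\sum_j2^jg(t_j)\le C\int_0^1g(t)\,dt/t$. Finally $g(t)/t\le CF(t)^{-1/p}$, because $F(t)\le Ctf(t)$.
\end{proof}

\begin{remark}\label{rem:example}
For large $j$, let $f=2^jt_j^{p-1}$ on $[2t_{j+1},t_j]$, and let $f$ be affine on the intervals in between. Then $f$ is non-decreasing near zero. The integral of $F^{-1/p}$ over $(4t_{j+1},4t_j)$ is at most $C2^{-j/p}$, so $F^{-1/p}\in L^1(0^+)$. However, $\Theta_j\ge c\,2^{-j/(p-1)}$, so \eqref{eq:blocks} fails. By Theorem C (iii), the classical Keller--Osserman condition does not imply (CSP), even under a uniform Sobolev inequality.
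\end{remark}

Assume \eqref{KOs}, and fix $t_*\in(0,e^{-2}]$ with $\Theta(t_*)\le1$. We prove a slightly stronger form of Theorem B.

\begin{proposition}\label{prop:B}
Under the assumptions of Theorem B, let $u$ be a solution of $L_{D,\vp}u\ge b_of(u)$ on an exterior set $\Omega$. If $u\le t_*$ and $\int_\Omega f(u)<+\infty$, then $u$ vanishes outside a ball.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $u$. We shall use Lemma \ref{lem:chain} with $\chi=p-1$, $\tilde b\equiv1$, $\mathcal Z=\{u>0\}$ and $\Xi=\Xi_0+\Xi_1$, where, for $t\le1/e$,
\[
\Xi_0(t)=\int_0^t\Bigl(\frac{\Theta(s)}{\log(1/s)}\Bigr)^{1/p'}\frac{ds}s,\qquad\Xi_1(t)=\int_0^t\Bigl(\frac{\log(1/s)}{\Theta(s)}\Bigr)^{1/p}\Theta'(s)\,ds .
\]
The first function is bounded by \eqref{KOs}, and so is the second, after an integration by parts. By ($F$), $tf(t)^{-1/(p-1)}\le C\Theta(t)$. Hence
\begin{equation}\label{eq:flow}
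f(t)\ge ct^{p-1},\qquad\Theta'(t)\le C/t,\qquad\Theta(t)\ge ct\qquad\text{on }(0,t_*].
\end{equation}

Fix $R_1\ge8$ with $\partial\Omega\subset B_{R_1/2}$. Take $x\in\mathcal Z\setminus B_{R_1}$, and write $r=r(x)$, $t=u(x)$, $k=\log(1/t)$, $S=S(2r)$ and $\lambda=k^{1/p}\Theta(t)^{1/p'}$. Then
\begin{equation}\label{eq:lam}
ct\le\lambda\le2\bigl[\Xi_0(\sqrt t)-\Xi_0(t)\bigr]\le C .
\end{equation}
For a constant $N\ge1$, to be chosen independently of $x$, put
\[
\rho=\min\bigl\{r/8,\ \lambda(NS)^{1/p}\bigr\},\qquad\delta=\Bigl(\frac{\rho^p}{NSk}\Bigr)^{1/(p-1)} .
\]
Then $\delta\le\Theta(t)\le1$, $\delta/\rho\le CN^{-1/p}$ and $\rho\ge ct$. We claim that, if $N$ is large,
\begin{equation}\label{eq:claim}
\Theta(u(x'))>\Theta(t)+\delta\qquad\text{for some }x'\in B=B_\rho(x).
\end{equation}

Suppose not. With $X$ as in Section \ref{sec:growth}, let
\[
Y=X\,1_{\{u>t/2\}},\qquad Q=b_of(u)\,1_{\{u>t/2\}},
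\]
\[
v=\Theta\bigl(\max\{u,t/2\}\bigr)-\Theta(t)+2\delta .
\]
Multiplying test functions by $\min\{j(u-t/2)_+,1\}$ and letting $j\to\infty$, we see that $\diver_DY\ge Q$. Moreover, $v\le3\delta$ on $B$. Let $s=6\delta/\rho$. Where $u>t/2$ and $|\nabla v|\le2s$, we have $|\nabla u|\le2sf(u)^{1/(p-1)}$. This is at most $1$ for large $N$, and therefore $|Y|\le Cs^{p-1}Q$ there.

Lemma \ref{lem:flux} now applies with $R=\rho$, $h=\rho/2$, $\alpha=cs^{-p}$ and $\eta=\delta$. Here $\alpha\delta=cNSk$, which is at least $1$ for large $N$. Using $4\alpha s|Y|\le Q$ on the right hand side, we get
\[
\int_{B_{\rho/2}(x)\cap\{v\ge\delta\}}Q\le4e^{-cNSk}\int_BQ\le Ce^{-cNSk}.
\]
By \eqref{eq:flow}, there is a constant $c_2\in(0,1/2)$ such that $v\ge\delta$ wherever $u>t^-:=t(1-c_2\delta)$. Using \eqref{eq:flow} once more,
\[
\bigl|B_{\rho/2}(x)\cap\{u>t^-\}\bigr|\le Ct^{1-p}e^{-cNSk}.
\]
Next we apply Lemma \ref{lem:DG} at the level $t^-$, with $R=\rho/2$, $h=\rho/4$ and $J=e^S\max\{1,1/\rho\}\le Ce^S/t$. It gives
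\[
c_2\delta t\le\frac{Ce^S}t\bigl(t^{1-p}e^{-cNSk}\bigr)^{1/\nu}.
\]
We take logarithms and note that $\log(1/\delta)\le C(k+\log S+\log N)$. The result is $NSk\le C(Sk+\log N)$, with $C$ independent of $N$ and $x$. As $Sk\ge1$, this is false for large $N$, and \eqref{eq:claim} is proved.

If $u(x')\ge\sqrt t$, then by \eqref{eq:lam} $\Xi_0$ increases by at least $\lambda/2$ between $t$ and $u(x')$. If $u(x')<\sqrt t$, then by \eqref{eq:claim} $\Xi_1$ increases by at least $\delta\,(k/(4\Theta(t)))^{1/p}$. Since $\delta\le\Theta(t)$, in both cases
\[
\Xi(u(x'))-\Xi(t)\ge c\,\delta\Bigl(\frac k{\Theta(t)}\Bigr)^{1/p}=c\,\rho\Bigl(\frac\rho{NS\lambda}\Bigr)^{1/(p-1)}\ge c\,\rho\,\gamma(r).
\]
The last step follows from \eqref{eq:lam} and \eqref{eq:min}, with $N$ now fixed. By Lemma \ref{lem:chain}, the set $\{u>0\}$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $u$ be a solution on $\Omega$ that tends to zero at infinity. Choose $R$ such that $\partial\Omega\subset B_R$ and $u\le t_*$ outside $B_R$. Let $\zeta=\min\{(r-R)_+,1\}$. We test the inequality with $\zeta\min\{(ju-1)_+,1\}$, which has compact support, and let $j\to\infty$. This gives
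\[
b_o\int_\Omega\zeta f(u)\le\int_\Omega|X||\nabla\zeta|<+\infty .
\]
Thus Proposition \ref{prop:B} applies on $\Omega\setminus\overline{B_{R+1}}$.
\end{proof}

\begin{proof}[Proof of Corollary B1]
Inequality \eqref{eq:hypB} holds with $\nu=m$ and $S+C$ in place of $S$. In case (a) this is Proposition \ref{prop:inj}. In case (b) it is the inequality of Michael and Simon \cite{MS},
\[
\|\psi\|_{m/(m-1)}\le C(m)\int\bigl(|\nabla\psi|+|\mathbf H||\psi|\bigr),
\]
where $\mathbf H$ is the mean curvature vector. Sufficiency now follows from Lemma \ref{lem:blocks} and Theorem B, and necessity from Theorem C (i).
\end{proof}

\begin{proof}[Proof of Corollary B2]
Let $G$ be a smooth, relatively compact domain, and let $h$ be the minimal positive solution of $L_Dh=h$ on $M\setminus\overline G$ with $h=1$ on $\partial G$. By Azencott's criterion \cite{Az}, see also \cite{PS,BPS}, the Feller property holds if and only if $h\to0$ at infinity.

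The function $h\le1$ is the increasing limit of the solutions $h_j$ on a smooth exhaustion of $M$ that vanish on the outer boundary. Let $\zeta\ge0$ be a smooth function, equal to $0$ near $\overline G$ and to $1$ outside a compact set. For large $j$, integration by parts and interior gradient estimates give $\int\zeta h_j\le\int|\nabla h_j||\nabla\zeta|\le C$. So $h$ is integrable.

Take $p=2$ and $f(t)=\sqrt t$, which satisfies \eqref{KO0} and \eqref{KOs}. For $\eta>0$, the function $u=t_*(h-\eta)_+$ satisfies $u\le t_*$, $\int f(u)<+\infty$ and $L_Du\ge t_*\eta f(u)$. By Theorem A or Proposition \ref{prop:B}, it vanishes outside a ball. Thus $h\le\eta$ near infinity.
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

In each of the three cases we exhibit a positive solution on an exterior set which tends to zero at infinity and depends on one variable.

\begin{proof}[Proof of {\rm(i)}]
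We may replace $f$ and $\ell$ by functions that are smooth on $\R^+$ and lie between $f$ and $2f$, and between $\ell$ and $2\ell$. By Lemma \ref{lem:K}, \eqref{KO0} still fails. By \cite[Proposition 2.3]{MRS}, there is a continuous function $a\ge1$ on $[1,+\infty)$ such that $b\le a(r)$ and, weakly, $L_Dr\le a(r)$ on $\{r>1\}$. Consider the system
\begin{equation}\label{eq:ode}
w'=-P,\qquad\bigl(\vp(P)\bigr)'=-a(r)\bigl[\vp(P)+f(w)\ell(P)\bigr],
\end{equation}
with $w(1)=\xi$, $P(1)=1-\xi$ and $\xi\in(0,1)$. In the variables $(w,\vp(P))$ it is locally Lipschitz as long as $w,P>0$, and both $w$ and $P$ decrease. If a solution stays positive on $[1,+\infty)$, then $u=w(r)$ solves \eqref{eq:main} on $\{r>1\}$.

We make two observations. First, $(\vp(P))'$ is bounded on bounded intervals, uniformly in $\xi$. So if at some point $w$ is small enough in terms of $P$ and $r$, then $w$ vanishes soon afterwards, with $P>0$. Second, while $w\ge w_0>0$ we have $-P'\vp'(P)/\ell(P)\ge c(w_0)$, and
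\[
\int_0^P\frac{\vp'(s)}{\ell(s)}\,ds\le\kappa\int_0^P\frac{\omega(s)}s\,ds\le CP^\chi .
\]
So $P$ vanishes within a distance $C(w_0)P^\chi$, unless $w$ falls below $w_0$ first. In particular, if $P$ is small enough in terms of $w$, then $P$ vanishes soon afterwards, with $w>0$.

It follows that the values of $\xi$ for which $w$ vanishes first, and those for which $P$ vanishes first, form two disjoint, non-empty open sets. Choose $\xi$ in neither of them.

Suppose that $w$ and $P$ vanish together at some $r_1<+\infty$. Gronwall's inequality, ($F$) and ($L$) give
\[
\vp(P(r))\le C\int_r^{r_1}f(w)\ell(P)\le Cf(w(r))\,\ell(P(r)).
\]
Hence $-(\vp(P))'\le Cf(w)\ell(P)$. Multiplying by $P/\ell(P)$ and integrating up to $r_1$, we find $K(P)\le CF(w)$. By Lemma \ref{lem:K}, $-w'\le CK^{-1}(F(w))$ near $r_1$. One more integration gives \eqref{KO0}, a contradiction.

The solution is therefore positive on $[1,+\infty)$. By the second observation it cannot stay above any $w_0>0$, so $w\to0$.
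\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $N=\max\{2,2\kappa/\chi\}$ and $a(s)=NS(s)/s$. On $\R\times\mathbb T^{m-1}$ consider the metric $ds^2+h(s)^2g_o$, where $g_o$ is flat, and $h$ is smooth, positive and even, with $h'/h=-a$ for $s\ge1$. This metric is complete and has finite volume. For $s\ge1$ its sectional curvatures lie between $a'-a^2$ and $-a^2$, and $a'\ge-a/s\ge-a^2$. If $o\in\{s=0\}$, then $|s|\le r\le|s|+C$. Thus $\Ric\ge-C(S(r)/r)^2$ for large $r$. We take $b=\tilde b(|s|)\ge\tilde b(r)$ for $|s|\ge1$.

Define
\[
P(s)=\Bigl(\frac{s\,\tilde b(s)}{S(s)}\Bigr)^{1/\chi},\qquad u(s)=\int_s^{+\infty}P .
\]
The integral converges because \eqref{T} fails. Since $s^{-1/\chi}P$ is non-increasing, we have $P\to0$ and $P'\le P/(\chi s)$. For large $s$, ($\Phi$) then gives $(\vp(P))'\le\kappa\vp(P)/(\chi s)\le a\vp(P)/2$. Therefore
\[
L_{1,\vp}u=-\bigl(\vp(P)\bigr)'+(m-1)a\vp(P)\ge\tfrac12a\,\omega(P)\ell(P)\ge c\,\tilde b(s)\,\ell(P).
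\]
Since $f(u)\to0$, $u$ solves \eqref{eq:main} for large $s$.
\end{proof}

\begin{remark}
Take $\tilde b\equiv1$, $\chi=p-1$ and $S(r)=r^p(\log r)^\alpha$ for large $r$. Then \eqref{Tp} holds exactly when $\alpha\le p-1$. For $\alpha>p-1$, the ends constructed above are eventually negatively curved, and $\log(1/h)\le CS$. Their injectivity radius is therefore at least $e^{-CS(r)}$. So the rate allowed in Corollary B1 (a) is sharp, including the power of the logarithm.
\end{remark}

\begin{proof}[Proof of {\rm(iii)}]
As before, we may assume that $f$ is smooth on $\R^+$. By Lemma \ref{lem:blocks}, the series \eqref{eq:blocks} diverges. Choose $\zeta_j\in C_c^\infty(t_{j+1},t_j)$ with $0\le\zeta_j\le1$ and $\int\zeta_j^{1/p}f^{-1/(p-1)}\ge\Theta_j/2$. On $(0,t_0]$ put
\[
g(t)=\frac1t+\sum_j\frac{2^j}{\Theta_j}\,\zeta_j(t)\,f(t)^{-1/(p-1)} .
\]
Then
\[
\int_t^{t_0}g\le4\log(1/t),\qquad\int_{t_{j+1}}^{t_j}\Bigl(\frac gf\Bigr)^{1/p}\ge\tfrac12\,2^{j/p}\,\Theta_j^{1/p'} .
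\]
Let $\eta=1/(4p')$, and solve
\[
u'=-\Bigl(\frac{f(u)}{\eta g(u)}\Bigr)^{1/p},\qquad u(0)=t_0 .
\]
Since $(g/f)^{1/p}\notin L^1(0^+)$, the solution $u(s)$ is positive for all $s\ge0$, and it tends to zero. For $s\ge0$ define
\[
D(s)=|u'(s)|^{1-p}\exp\Bigl(-\eta\int_{u(s)}^{t_0}g\Bigr).
\]
Because $g\ge1/t$ and $f$ is bounded on $(0,t_0]$, we have $D\ge c\,u^{4\eta-1/p'}=c$. Extend $D$ to a smooth function on $\R$ with $\inf D>0$, and regard it as a weight on $\R\times\mathbb S^1$. On $\{s>0\}$,
\[
L_{D,\vp}u=-D^{-1}\bigl(D|u'|^{p-1}\bigr)'=\eta\,g(u)|u'|^p=f(u),
\]
so (CSP) fails.

It remains to check \eqref{eq:hypB}. Let $\theta$ be the coordinate on $\mathbb S^1$. For every compactly supported Lipschitz function $\psi$,
\begin{align*}
\|\psi\|_2^2&\le\Bigl(\int_{\mathbb S^1}\sup_s|\psi|\,d\theta\Bigr)\Bigl(\int_\R\sup_\theta|\psi|\,D\,ds\Bigr)\\
&\le\frac C{\inf D}\Bigl(\int\bigl(|\nabla\psi|+|\psi|\bigr)\Bigr)^2 .
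\end{align*}
This is \eqref{eq:hypB} with $\nu=2$ and $S$ constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} S.N. Antontsev, J.I. D\'iaz and S. Shmarev, \emph{Energy Methods for Free Boundary Problems}, Birkh\"auser, Boston, 2002.

\bibitem{Az} R. Azencott, Behavior of diffusion semi-groups at infinity, \emph{Bull. Soc. Math. France} 102 (1974), 193--240.

\bibitem{BBC} Ph. B\'enilan, H. Brezis and M.G. Crandall, A semilinear equation in $L^1(\R^N)$, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 2 (1975), 523--555.

\bibitem{BPS} G.P. Bessa, S. Pigola and A.G. Setti, Spectral and stochastic properties of the $f$-Laplacian, solutions of PDEs at infinity and geometric applications, \emph{Rev. Mat. Iberoam.} 29 (2013), 579--610.

\bibitem{BS} D. Bianchi and A.G. Setti, Laplacian cut-offs, porous and fast diffusion on manifolds and other applications, \emph{Calc. Var. Partial Differential Equations} 57 (2018), Paper No. 4.

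\bibitem{BMPR} B. Bianchini, L. Mari, P. Pucci and M. Rigoli, \emph{Geometric Analysis of Quasilinear Inequalities on Complete Manifolds}, Frontiers in Mathematics, Birkh\"auser, Cham, 2021. Preprint version: arXiv:1801.02102.

\bibitem{Bu} P. Buser, A note on the isoperimetric constant, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 15 (1982), 213--230.

\bibitem{CS} T. Coulhon and L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, \emph{Rev. Mat. Iberoam.} 9 (1993), 293--314.

\bibitem{Cr} C.B. Croke, Some isoperimetric inequalities and eigenvalue estimates, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 13 (1980), 419--435.

\bibitem{Gr} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds, \emph{Bull. Amer. Math. Soc.} 36 (1999), 135--249.

\bibitem{Hs} P. Hsu, Heat semigroup on a complete Riemannian manifold, \emph{Ann. Probab.} 17 (1989), 1248--1254.

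\bibitem{Ke} J.B. Keller, On solutions of $\Delta u=f(u)$, \emph{Comm. Pure Appl. Math.} 10 (1957), 503--510.

\bibitem{MRS} L. Mari, M. Rigoli and A.G. Setti, Keller--Osserman conditions for diffusion-type operators on Riemannian manifolds, \emph{J. Funct. Anal.} 258 (2010), 665--712.

\bibitem{MS} J.H. Michael and L.M. Simon, Sobolev and mean-value inequalities on generalized submanifolds of $\R^n$, \emph{Comm. Pure Appl. Math.} 26 (1973), 361--379.

\bibitem{Os} R. Osserman, On the inequality $\Delta u\ge f(u)$, \emph{Pacific J. Math.} 7 (1957), 1641--1647.

\bibitem{PS} S. Pigola and A.G. Setti, The Feller property on Riemannian manifolds, \emph{J. Funct. Anal.} 262 (2012), 2481--2515.

\bibitem{PRS} P. Pucci, M. Rigoli and J. Serrin, Qualitative properties for solutions of singular elliptic inequalities on complete manifolds, \emph{J. Differential Equations} 234 (2007), 507--543.

\bibitem{PSbook} P. Pucci and J. Serrin, \emph{The Maximum Principle}, Birkh\"auser, Basel, 2007.

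\bibitem{PSZ} P. Pucci, J. Serrin and H. Zou, A strong maximum principle and a compact support principle for singular elliptic inequalities, \emph{J. Math. Pures Appl.} 78 (1999), 769--789.

\bibitem{RSV} M. Rigoli, M. Salvatori and M. Vignati, On the compact support principle on complete manifolds, \emph{J. Differential Equations} 246 (2009), 870--894.

\bibitem{Ya} S.T. Yau, On the heat kernel of a complete Riemannian manifold, \emph{J. Math. Pures Appl.} 57 (1978), 191--201.

\end{thebibliography}

\end{document}
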